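\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{fact}{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[$\NSOP$ does not imply existence]{A short proof that $\NSOP$ does not imply\\ the existence axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik proved that there is an $\NSOP$ theory in which a type forks over its own domain. We give a short proof with a new example. A single universal sentence about one unary and two binary functions has an $\NSOP$ model completion. When the unary function is forgotten, $x=x$ forks over the empty set.
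\end{abstract}

\maketitle

\section{Introduction}

A formula $\varphi(x,b)$ \emph{$k$-divides} over $A$ if there are realizations $(b_i)_{i<\omega}$ of $\tp(b/A)$ such that any $k$ of the formulas $\varphi(x,b_i)$ are inconsistent. It \emph{divides} if it $k$-divides for some $k$. A formula or type \emph{forks} over $A$ if it implies a finite disjunction of formulas that divide over $A$. A complete theory satisfies the \emph{existence axiom} if, for every $A$, no type over $A$ forks over $A$.

Simple theories satisfy this axiom. Dobrowolski, Kim and Ramsey \cite{DKR} developed Kim-independence over arbitrary sets in $\NSOP$ theories that satisfy it, and asked whether all $\NSOP$ theories do. Kim, Kim and Lee \cite{KKL} proved the analogous statement for Kim-forking. Mutchnik \cite{Mut} answered the question itself in the negative, and his is the only earlier proof we know of. We reprove his theorem with the following example.

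Let $L=\{s,f,g\}$, where $s$ is a unary function symbol and $f,g$ are binary function symbols. Write $f_p(x)=f(p,x)$ and $g_p(x)=g(p,x)$. An \emph{edge} is a set $\{x,s(x)\}$ with $s(x)\ne x$. A pair of maps, possibly partial, \emph{covers} an edge if one of the maps sends one end of the edge to the other. Let $U$ say that every pair $(f_p,g_p)$ covers every edge. Explicitly, $U$ is the universal sentence
\[
\forall p,x,y\ \Bigl(s(x)=y\wedge x\neq y\ \to\ f_p(x)=y\ \vee\ g_p(x)=y\ \vee\ f_p(y)=x\ \vee\ g_p(y)=x\Bigr).
\]
Every model of $U$ extends to an existentially closed one. Let $T^+$ be the set of sentences true in all existentially closed models of $U$, and let $T$ be its reduct to $\{f,g\}$.

\begin{maintheorem}
$T$ is a complete $\NSOP$ theory in which $x=x$ forks over $\emptyset$. In particular, $T$ does not satisfy the existence axiom.
\end{maintheorem}

\subsection*{What is new}
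The example and its verification are new. Mutchnik works with a generic family of constrained vertex colourings of an edge-coloured forest. His proof needs a closure operator that tracks paths, a lemma interpolating colourings between $n$ subtrees at distance more than $2^n$, an embedding lemma for closed substructures, and a seven-step construction for the independence theorem.

Here the auxiliary function $s$ gives a default way to cover any edge, and all the combinatorics reduces to Lemma~\ref{lem}. There are no paths, distances or acyclicity conditions. The theory $T^+$ eliminates quantifiers, and the amalgam for the independence theorem is the union of three structures. We never need to describe the definable sets of $T$, because $\NSOP$ passes to reducts. Beyond textbook model theory we use only the Chernikov--Ramsey criterion, which \cite{Mut} also uses. Section~\ref{sec:sharp}, which is not needed for the theorem, recovers both sharp quantitative examples of \cite{Mut} in a single theory.

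\subsection*{Sources of the ideas}
The reason for forking is Mutchnik's: each parameter selects boundedly many neighbours of each vertex of a graph, and yet some selection is forced. Orienting a graph to make amalgamation easy, and then forgetting the orientation, is an idea of Evans \cite{Ev03,Ev05}. Sections~\ref{sec:qe} and~\ref{sec:nsop} follow the pattern of the arguments for unconstrained generic functions \cite{Win,Jer,KrR}. In that setting, Conant and Kruckman \cite[\S3.2]{CK} used the forking disjunction $f(x,a)=b\vee f(x,b)=a$ to separate forking from dividing.

\section{Quantifier elimination}\label{sec:qe}

Let $X$ be a set with a map $s\colon X\to X$. An \emph{exit} of $S\subseteq X$ is a point $x\in S$ with $s(x)\notin S$. Call $S$ \emph{tame} if $s$ is injective on the exits of $S$. In particular, sets closed under $s$ are tame.

\begin{lemma}\label{lem}\leavevmode
\begin{enumerate}
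\item[(a)] Every finite subset of $X$ lies in a finite tame set.
\item[(b)] Let $S$ be tame, and let $\alpha,\beta$ be partial maps from $S$ to $X$ that together cover every edge contained in $S$. Then they extend to total maps $X\to X$ that cover every edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a finite superset with the fewest exits. If two exits had the same image, adding that image would remove both and create at most one new exit.

(b) Put $\alpha(x)=s(x)$ for each $x\notin S$, and $\beta(s(x))=x$ for each exit $x$. Tameness makes the second assignment well defined. Every edge $\{x,s(x)\}$ is now covered, since either $x\notin S$, or $x$ is an exit, or the edge is contained in $S$. Choose the remaining values arbitrarily.
\end{proof}

We write $\gen{A}$ for the $L$-substructure generated by $A$, with $\gen{\emptyset}=\emptyset$.

\begin{proposition}\label{qe}
$T^+$ is complete and eliminates quantifiers.
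\end{proposition}

\begin{proof}
Let $N\models U$, and suppose $N\models\psi(\bar a,\bar c)$ with $\psi$ quantifier-free.

\begin{claim}
There is a quantifier-free $\theta(\bar x)$, true of $\bar a$, such that whenever $M\models U$ and $M\models\theta(\bar b)$, some model of $U$ extending $M$ satisfies $\exists\bar y\,\psi(\bar b,\bar y)$.
\end{claim}

Given the claim, $\forall\bar x\,(\theta\to\exists\bar y\,\psi)$ holds in every existentially closed model of $U$, so it belongs to $T^+$. Thus tuples with the same quantifier-free type in models of $T^+$ satisfy the same existential formulas. This is a standard criterion for quantifier elimination. The tuple $\bar a$ may be empty, in which case $\theta$ is the empty conjunction, so completeness follows too.

We prove the claim. By Lemma~\ref{lem}(a), choose a finite tame $S\subseteq N$ containing $\bar a$, $\bar c$ and the values at $(\bar a,\bar c)$ of all subterms of $\psi$. Put
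\[
C=S\cap\gen{\bar a},\qquad D=C\cup s(C).
\]
Name each $d\in D$ by a term $t_d$ with $t_d(\bar a)=d$. Let $\theta(\bar x)$ say that $x_i=t_{a_i}(\bar x)$ for each $i$, that the $t_d(\bar x)$ are distinct, and that the map $d\mapsto t_d(\bar x)$ preserves every equation
\begin{equation}\label{eq}
s(x)=y,\qquad f(p,x)=y,\qquad g(p,x)=y
\end{equation}
that holds in $N$ and has all its entries in $D$.

Suppose $M\models U$ and $M\models\theta(\bar b)$. Rename the elements of $M$ so that $t_d(\bar b)=d$ for $d\in D$ and $M\cap N=D$. Then $\bar b=\bar a$ and $M\cap S=C$. Define partial operations on $X=M\cup S$ by taking those of $M$, together with all equations \eqref{eq} that hold in $N$ and have all their entries in $S$. There is no conflict: if the arguments of such an equation lie in $M$, they lie in $C$, so its value lies in $S\cap\gen{\bar a}=C$, and by $\theta$ the equation holds in $M$. Wherever $s$ is still undefined, put $s(x)=x$.

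Every edge of $X$ is now an edge of $M$, or an edge of $N$ contained in $S$. Moreover, for $x\in S$ the value $s^X(x)$ is either $s^N(x)$ or $x$; for $x\in C$ this follows from $\theta$, as $s^N(x)\in D$. Hence $S$ is still tame in $X$, and every edge of $X$ contained in $S$ is an edge of $N$. We complete $f_p,g_p$ separately for each $p\in X$.
\begin{itemize}
\item If $p\in M\cap S$, they already cover every edge. Extend them arbitrarily.
\item If $p\in M\setminus S$, they are defined only on $M$ and cover the edges contained in $M$. Apply Lemma~\ref{lem}(b) to the $s$-closed set $M$.
\item If $p\in S\setminus M$, their domains lie in $S$ and they cover the edges contained in $S$. Apply Lemma~\ref{lem}(b) to $S$.
\end{itemize}
This makes $X$ a model of $U$ extending $M$. Each subterm of $\psi$ has the same value at $(\bar a,\bar c)$ in $X$ as in $N$, so $X\models\psi(\bar a,\bar c)$.
\end{proof}

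\section{The theory is $\NSOP$}\label{sec:nsop}

\begin{fact}[{\cite[Proposition 5.8]{CR}; see also \cite[Theorem 9.1]{KaR}}]
A complete theory with monster model $\MM$ is $\NSOP$ if there is an automorphism-invariant ternary relation $\ind$ on small subsets of $\MM$ with the following properties over every small $M\prec\MM$.
\begin{enumerate}
\item[(i)] Existence over models: $a\ind_M M$.
\item[(ii)] Monotonicity: $aa'\ind_M bb'$ implies $a\ind_M b$.
\item[(iii)] Symmetry: $a\ind_M b$ implies $b\ind_M a$.
\item[(iv)] Strong finite character: if $a\ind_M b$ fails, then some formula in $\tp(a/Mb)$ has no realization $a'$ with $a'\ind_M b$.
\item[(v)] The independence theorem: if $a\equiv_M a'$, $a\ind_M b$, $a'\ind_M c$ and $b\ind_M c$, then there is $a''$ with $a''\equiv_{Mb}a$, $a''\equiv_{Mc}a'$ and $a''\ind_M bc$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{nsop}
$T^+$ is $\NSOP$, and hence so is its reduct $T$.
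\end{proposition}

\begin{proof}
In $\MM\models T^+$, let $A\ind_E B$ mean $\gen{EA}\cap\gen{EB}=\gen{E}$. Invariance and (i)--(iii) are immediate. If $a\ind_M b$ fails, there are terms $t,t'$ with parameters in $M$ such that $t(a)=t'(b)\notin M$. The formula $t(x)=t'(b)$ then gives (iv).

For (v), put $B=\gen{Mb}$, $C=\gen{Mc}$ and $N_0=\gen{Mbc}$. Take an abstract copy $A^*=\gen{Ma^*}$ of $\gen{Ma}$ over $M$, with $a^*$ corresponding to $a$ and $A^*\cap N_0=M$. Since $a\equiv_M a'$, it is also a copy of $\gen{Ma'}$, with $a^*$ corresponding to $a'$.

As $\gen{Ma}\cap B=M$, we can form a copy $N_1$ of $\gen{Mab}$ by renaming $\gen{Ma}$ as $A^*$, keeping $B$, and replacing all other elements by new ones. Form a copy $N_2\supseteq A^*\cup C$ of $\gen{Ma'c}$ in the same way. Since $B\cap C=M$,
\[
N_0\cap N_1=B,\qquad N_0\cap N_2=C,\qquad N_1\cap N_2=A^*.
\]
These are common substructures, so the operations of the $N_i$ are compatible. They define a total map $s$ and partial maps $f,g$ on $X=N_0\cup N_1\cup N_2$.

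For $p\in X$, the domain of $f_p$ and $g_p$ is the union $S_p$ of those $N_i$ that contain $p$. This set is closed under $s$. An edge $\{x,s(x)\}$ with $x\in S_p$ lies in some $N_i$ containing $p$, so it is covered. Applying Lemma~\ref{lem}(b) to each $S_p$ makes $X$ a model of $U$ extending all three $N_i$.

Extend $X$ to a small model of $T^+$. By quantifier elimination and saturation, this model embeds in $\MM$ over $N_0$. Let $a''$ be the image of $a^*$. Quantifier elimination gives $a''\equiv_{Mb}a$ and $a''\equiv_{Mc}a'$, and $A^*\cap N_0=M$ gives $a''\ind_M bc$.
\end{proof}

\section{Existence fails}

\begin{proposition}\label{fork}
In $T$, the formula $x=x$ forks over $\emptyset$.
\end{proposition}

\begin{proof}
On a set of distinct points $a,b_0,b_1,\dots$, define $s(a)=b_0$, $s(b_i)=a$, and
\[
f(p,x)=g(p,x)=
\begin{cases}
a&\text{if $p=b_i$ and $x=b_j$ with $i\ne j$,}\\
p&\text{otherwise.}
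\end{cases}
\]
The edges are the sets $\{a,b_j\}$. Each is covered, since $f_p(a)=b_j$ if $p=b_j$, and $f_p(b_j)=a$ otherwise. So this star is a model of $U$. Extend it to an existentially closed model $M$.

For a structure $N\supseteq M$, let $N[i]$ be $N$ with the single value $s(a)$ changed to $b_i$. \emph{This does not change the edges}, because $s(b_0)=s(b_i)=a$. Hence the models of $U$ extending $M[i]$ are exactly the structures $N[i]$, for $N$ a model of $U$ extending $M$. The graph of $s$ in $N[i]$ is defined in $N$ by the quantifier-free formula
\[
(x=a\wedge y=b_i)\vee(x\ne a\wedge y=s(x)).
\]
So, by unnesting terms, each existential sentence $\varphi$ with parameters in $M$ has an existential translation $\varphi'$ with parameters in $M$, such that $N[i]\models\varphi\iff N\models\varphi'$ for all $N\supseteq M$. It follows that $M[i]$ is also an existentially closed model of $U$, and so $M[i]\models T^+$.

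In $M[i]$, the set $\{a,b_i\}$ is a substructure on which $s$ swaps the two points and $f,g$ are the first projection. By quantifier elimination, $(a,b_i)$ and $(b_i,a)$ have the same type in $M[i]$, and this type does not depend on $i$. But all the $M[i]$ have the same $\{f,g\}$-reduct $M^-\models T$. Therefore, in $M^-$,
\[
\text{all the pairs $(a,b_i)$ and $(b_i,a)$, for $i<\omega$, have the same type $q$ over $\emptyset$.}
\]

The formulas $f(x,a)=b_i$, for $i<\omega$, are pairwise inconsistent. Thus $f(x,u)=v$ $2$-divides over $\emptyset$ whenever $(u,v)\models q$, and so does $g(x,u)=v$. Finally, $\{a,b_0\}$ is an edge of $M$, so
\[
M^-\models\forall x\,\bigl(f(x,a)=b_0\ \vee\ g(x,a)=b_0\ \vee\ f(x,b_0)=a\ \vee\ g(x,b_0)=a\bigr).
\]
All four disjuncts divide over $\emptyset$.
\end{proof}

Propositions~\ref{qe}, \ref{nsop} and~\ref{fork} prove the theorem.

\section{The sharp quantitative form}\label{sec:sharp}

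In a theory without the strict order property, no type over $A$ implies a disjunction of two formulas that $2$-divide over $A$ \cite[Remark 6.7]{DKR}. Mutchnik \cite[\S\S2--3]{Mut} gives two $\NSOP$ theories showing that this is sharp. One uses a $2$-dividing and a $3$-dividing formula, and the other uses three $2$-dividing formulas. A bipartite version of our example does both.

\begin{proposition}
There is a complete $\NSOP$ theory in the language $\{f,g\}$ with a model containing elements $u,v$ such that
\[
\forall x\,\bigl(f(x,u)=v\ \vee\ f(x,v)=u\ \vee\ g(x,v)=u\bigr),
\]
each disjunct $2$-divides over $\emptyset$, and the disjunction of the last two $3$-divides over $\emptyset$.
\end{proposition}

\begin{proof}
Add a unary predicate $V$ to $L$, and change the definitions as follows.
\begin{itemize}
\item An edge is a set $\{x,s(x)\}$ with one end in $V$ and the other outside $V$.
\item A pair $(\alpha,\beta)$ covers an edge $\{u,v\}$, where $u\notin V$ and $v\in V$, if $\alpha(u)=v$, $\alpha(v)=u$ or $\beta(v)=u$.
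\item An exit of $S$ is a point $x\in S$ such that $s(x)\notin S$ and $\{x,s(x)\}$ is an edge. The set $S$ is tame if $s$ maps its exits injectively into $V$.
\end{itemize}
Define $U$, $T^+$ and $T$ from these notions as before.

For Lemma~\ref{lem}(a), take a finite superset with the fewest exits and, subject to that, the fewest exits in $V$. As before, $s$ is injective on the exits. If an exit $x$ had $s(x)\notin V$, then $x\in V$. Adding $s(x)$ would then remove this exit and create at most the exit $s(x)\notin V$, contradicting minimality. The proof of Lemma~\ref{lem}(b) is unchanged, since it uses $\beta$ only at images of exits, which lie in $V$. In Proposition~\ref{qe}, let $\theta$ also record which elements of $D$ lie in $V$. In Propositions~\ref{qe} and~\ref{nsop}, interpret $V$ on $X$ as the union of its interpretations on the pieces. The proofs are otherwise unchanged, so $T$ is complete and $\NSOP$.

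The star in Proposition~\ref{fork} satisfies the new $U$ both for $V=\{b_i:i<\omega\}$ and for $V=\{a\}$, because each $f_p$ alone covers every edge. In either case the same argument gives $M[i]\models T^+$. Consider a pair $(u,v)$ in a model of $T^+$ such that $u\notin V$, $v\in V$, $s$ swaps $u$ and $v$, and $f,g$ are the first projection on $\{u,v\}$. By quantifier elimination, these conditions determine its $\{f,g\}$-type $q$, and $U$ gives the displayed sentence.

With the first choice of $V$, every $(a,b_i)$ realizes $q$, so $f(x,u)=v$ $2$-divides. With the second, every $(b_i,a)$ realizes $q$. So $f(x,v)=u$ and $g(x,v)=u$ each $2$-divide, and their disjunction $3$-divides.
\end{proof}

\end{document}
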